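# Prime Implicant Generation: From Decision Circuits to d-DNNF

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard way to compute the prime implicants of a Boolean function is first to compile it into a tractable circuit. For OBDDs and decision-DNNF circuits, all prime implicants can then be listed in time polynomial in the combined size $N$ of the circuit and the output. We ask whether this remains true for the more general language d-DNNF, and we show that it does not, unless FPT = W[1]. The result holds already for monotone functions given by compressed sentential decision diagrams or by unambiguous OBDDs. Under the Exponential Time Hypothesis, it excludes time $N^{O((\log N)^\gamma)}$ for every $\gamma<1/3$. We then give an algorithm that lists the $m$ prime implicants of a structured d-DNNF circuit $C$ in time $|C|^{O(\log (m+2))}$. For structured circuits, and in particular for sentential decision diagrams, the problem is thus quasi-polynomial and, under these hypotheses, not polynomial. The same bounds hold for prime implicates.

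## 1. Introduction

The prime implicants of a Boolean function are the minimal conjunctions of literals that force it to be true. Studied by Quine (1952) for the simplification of formulae, they now serve as diagnoses, as a target language for knowledge compilation (Darwiche & Marquis, 2002), and as explanations of the decisions of classifiers (Darwiche & Hirth, 2020). A function may have exponentially many of them, so the appropriate goal for a generation algorithm is *output-polynomial* time, that is, time polynomial in the input and the output together.

Whether this goal can be met depends on how the function is given. For DNF formulae it cannot be met unless P = NP, since a formula is valid exactly when its only prime implicant is the empty term. This is one reason for compiling the function beforehand. Prime implicants can be generated in output-polynomial time from an ordered binary decision diagram (Madre & Coudert, 1991). The strongest result in this direction is due to de Colnet and Marquis (2022), who gave an incremental polynomial-time algorithm for decision-DNNF circuits.

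The next language in this hierarchy is deterministic decomposable negation normal form, or d-DNNF (Darwiche, 2001). Like decision-DNNF, it supports conditioning, model counting and implicant testing in polynomial time, and a single prime implicant is easy to find (cf. Huang, Izza, Ignatiev, Cooper, Asher, & Marques-Silva, 2022). It also contains the widely used sentential decision diagrams, or SDDs (Darwiche, 2011), which the result on decision-DNNF does not cover. To our knowledge, it has remained open whether all prime implicants of a d-DNNF circuit, or even of an SDD, can be generated in output-polynomial time.

Existing lower bounds concern a different task. De Colnet and Marquis (2022) showed that listing the prime implicants *compatible with a given assignment* is at least as hard as hypergraph dualization, even for OBDDs. Kobayashi, Kurita, and Wasa (2026) recently proved that dualization has no output-polynomial algorithm under the Exponential Time Hypothesis. These results do not settle the task of listing *all* prime implicants, which is tractable for OBDDs.

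We answer the question negatively. Unless FPT = W[1], there is no output-polynomial algorithm for d-DNNF, even when the input is a compressed SDD for a monotone function (Theorem 10). The Exponential Time Hypothesis yields an explicit superpolynomial bound (Theorem 11). Some hypothesis is needed here, because P = NP would give an algorithm with polynomial delay. We complement these bounds with a quasi-polynomial algorithm for all structured d-DNNF circuits (Theorem 19).

After fixing notation, we show in Section 3 how to hide the solutions of a constraint problem among the prime implicants of a subexponentially small circuit. Section 4 derives the lower bounds, and Section 5 presents the algorithm. We close with the questions that remain. The main text explains the constructions, and all proofs are collected in the appendix.

## 2. Preliminary Definitions and Notation

We write a *term* over $n$ variables as a word $t\in\{0,1,*\}^n$, where $*$ marks an absent variable. The word $t[i\leftarrow a]$ results from putting $a$ in position $i$. An assignment *extends* $t$ if it agrees with $t$ outside the starred positions. A term is an *implicant* of $f$ if all its extensions satisfy $f$. It is a *prime implicant* if, in addition, $t[i\leftarrow *]$ is not an implicant for any $i$ with $t_i\neq *$. The *prime implicates* of $f$ are the negations of the prime implicants of $\neg f$. For monotone $f$, we identify an assignment with its set of true variables, and the prime implicants with the minimal sets satisfying $f$.

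An *NNF circuit* is built from literals and constants by $\wedge$- and $\vee$-gates. We let $var(g)$ be the set of variables below a gate $g$. The size $|C|$ of a circuit counts its gates, wires and variables. A circuit is a *d-DNNF* if the inputs of each $\wedge$-gate have disjoint sets of variables and the inputs of each $\vee$-gate are mutually exclusive. It is a *decision-DNNF* if each $\vee$-gate has the form $(x\wedge g_1)\vee(\neg x\wedge g_0)$.

A *vtree* is a full binary tree whose leaves are the variables. We write $X_v$ for the set of variables below a node $v$, and $v',v''$ for its children. A d-DNNF is *structured* by a vtree if every $\wedge$-gate has two inputs, whose variables lie in $X_{v'}$ and $X_{v''}$ respectively for some node $v$ (Pipatsrisawat & Darwiche, 2008). Structured circuits are given together with their vtree.

Our lower bounds concern two subclasses of the structured circuits (cf. Amarilli, Capelli, Monet, & Senellart, 2020):

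- An *SDD* is a constant, a literal, or a disjunction $\bigvee_i(p_i\wedge s_i)$ in which, for some node $v$, the $p_i$ are SDDs for the subtree at $v'$ and the $s_i$ are SDDs for the subtree at $v''$. The $p_i$ must be satisfiable, mutually exclusive and exhaustive. Subdiagrams may be shared. An SDD is *compressed* if in each such disjunction the $s_i$ are pairwise inequivalent. A reduced OBDD is a compressed SDD for the right-linear vtree that lists its variables in order.
- An *unambiguous OBDD* is an OBDD that may also contain nondeterministic branching nodes, but has at most one accepting path on each input.

Throughout, $m$ is the number of prime implicants of the input circuit $C$, and $N=|C|+m$. Logarithms are binary unless written $\ln$.

We use two standard hypotheses. The statement FPT ≠ W[1] is equivalent to the non-existence of an algorithm that decides, in time $\kappa(k)\nu^{O(1)}$ for a computable $\kappa$, whether a graph on $\nu$ vertices has a $k$-clique (Downey & Fellows, 1995). The Exponential Time Hypothesis (ETH) implies that satisfiability of 3-CNF formulae with $k$ clauses cannot be decided in time $2^{o(k)}$ (Impagliazzo, Paturi, & Zane, 2001).

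## 3. Hiding Solutions among Prime Implicants

The known algorithms for decision circuits rely on the fact that no gate has more prime implicants than the whole circuit. Determinism alone does not guarantee this.

**Example 1.** The function $f=\bigwedge_{i=1}^n(a_i\vee b_i)$ has $2^n$ prime implicants, and both $f$ and $\neg f$ have OBDDs of linear size. Their disjunction is a d-DNNF with a single prime implicant.

To rule out every algorithm, we follow the usual strategy for enumeration problems (cf. Lawler, Lenstra, & Rinnooy Kan, 1980). We construct a circuit and a list of some of its prime implicants, so that the list is complete exactly when a given hard instance has no solution. We start from instances of the following kind.

**Definition 2.** A *linked instance* of dimension $M\geq2$ and block size $\beta$ consists of:

1. Boolean unknowns $u_1,\dots,u_M$, divided into non-empty blocks of at most $\beta$ consecutive unknowns;
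2. a set of forbidden assignments for each block;
3. at most $M$ equations of the form $u_a=u_b$.

A *solution* is an assignment that satisfies the equations and is not forbidden on any block.

An OBDD can check the blocks one after another, so the difficulty lies in the equations, which link distant positions.

### 3.1 Encoding an Instance

Fix a linked instance and let $r=\lceil M^{1/4}\rceil$. By adding unconstrained unknowns and trivial equations, we may suppose that there are exactly $r^4$ of each.

We introduce variables $x_{a,0}$ and $x_{a,1}$ for each unknown $u_a$, and represent a partial assignment $\alpha$ by the set
$$[\alpha]=\{x_{a,\alpha(u_a)}\mid \alpha(u_a)\text{ is defined}\}.$$
An unknown is *missing* from a set $A$ of variables if neither of its variables is in $A$. The set $A$ *clashes* if it contains both variables of some unknown. Every set that does not clash has the form $[\alpha]$.

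A first attempt would be to declare $A$ true if it exhibits a violated constraint or if no unknown is missing from it. The solutions would then be prime implicants, and all other prime implicants would be known in advance. However, a circuit for this function would have to check almost all the equations when just one unknown is missing. We therefore make violations harder to exhibit, in such a way that *any* missing unknown weakens *all* the equations to inexpensive tests.

For these tests we use polynomial fingerprints, familiar from randomized protocols for equality (Kushilevitz & Nisan, 1997). The missing unknown will take the place of the random choice.

Divide the unknowns into $r^3$ classes $U_c$ of size $r$, indexed by *colours* $c\in\{0,\dots,r^3-1\}$. A colour $c$ is *incomplete* in $A$ if some unknown of $U_c$ is missing, and $S(A)$ denotes the set of incomplete colours. Choose a prime $q$ with $r^3\le q\le2r^3$, and regard the colours as distinct elements of $\mathbb F_q$.

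Next divide the equations into $r^2$ *bundles* of $r^2$ equations each. Let bundle $e$ consist of the equations $u_{a_j}=u_{b_j}$ for $0\le j<r^2$, and let $V_e$ be the set of its at most $2r^2$ unknowns. For $\alpha$ defined on $V_e$, put
$$P_{e,\alpha}(\xi)=\sum_{j=0}^{r^2-1}\big(\alpha(u_{a_j})-\alpha(u_{b_j})\big)\,\xi^j\ \in\ \mathbb F_q[\xi].$$
This polynomial is zero exactly when $\alpha$ satisfies the bundle. Otherwise it has fewer than $r^2$ roots.

The tests will evaluate $P_{e,\alpha}$ at the incomplete colours, which is inexpensive when there are few of them. When there are many, we want most bundles to be switched off altogether. For this we give each bundle a *guard*, using a standard probabilistic construction of dispersers (cf. Sipser, 1988). Let $w=\lceil 6r\ln r\rceil$.

**Lemma 3.** *In time $2^{O(r\log^2r)}$ one can compute sets $G_1,\dots,G_{r^2}$ of $r^2$ colours each, such that every set of at least $w$ colours is disjoint from fewer than $w$ of the $G_e$.*

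**Definition 4.** The *witnesses* are the following sets of variables.

- **W1** The sets $\{x_{a,0},x_{a,1}\}$.
- **W2** The sets $[\alpha]$, where $\alpha$ is a forbidden assignment of a block.
- **W3** For each bundle $e$, the sets $[\alpha]$ such that $\alpha$ is defined on $V_e$, violates the bundle, and has domain exactly $V_e\cup\bigcup_{c\in K(e,\alpha)}U_c$. Here
$$K(e,\alpha)=G_e\cup\{c\mid c\text{ is a colour and }P_{e,\alpha}(c)=0\}.$$

The monotone function $F$ is true on $A$ if and only if $A$ contains a witness or $S(A)=\emptyset$.

A witness of type **W3** must thus assign values to the whole class of each colour in its guard, and of each colour at which the fingerprint fails to reveal the violation. There are fewer than $2r^2$ such colours, so the number of witnesses remains small.

**Theorem 5.** *The witnesses can be listed in time $2^{O(\beta+r^3)}$. The prime implicants of $F$ are the inclusion-minimal witnesses and the sets $[\alpha]$ for which $\alpha$ is a solution. No set is of both kinds.*

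### 3.2 Compiling the Encoding

If no colour is incomplete, then $F$ is true and there is nothing to check. In every other case, the next lemma replaces the equations by their fingerprints.

**Lemma 6.** *Let $A=[\alpha]$, and suppose that $S=S(A)$ is non-empty. Then $A$ contains a witness of type **W3** for bundle $e$ if and only if (a) $G_e\cap S=\emptyset$, (b) no unknown of $V_e$ is missing, and (c) $P_{e,\alpha}(c)\neq0$ for every $c\in S$.*

**Example 7.** Take $r=2$, $q=11$ and $G_e=\{0,2,4,6\}$. Suppose that $\alpha$ is defined on $V_e$ and that $P_{e,\alpha}=\xi^2-1$. Then $K(e,\alpha)=\{0,1,2,4,6\}$.

- If $S=\{3\}$, the violation is witnessed, since $P_{e,\alpha}(3)\ne0$.
- If $S=\{1\}$, it is not witnessed. A circuit need not distinguish this $\alpha$ from one that satisfies the bundle.
- If $S=\{2,3\}$, the guard switches the bundle off, whatever the values of its unknowns.

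Once $S$ is fixed, $F$ can be evaluated in one pass with little memory. If $|S|<w$, we maintain fewer than $w$ fingerprints for each bundle. If $|S|\ge w$, fewer than $w$ bundles satisfy (a), and we store their unknowns in full.

**Theorem 8.** *For every set $S$ of colours and every $b\in\{0,1\}$, there is an OBDD $D_{S,b}$ with variable order $x_{1,0},x_{1,1},x_{2,0},x_{2,1},\dots$ that accepts exactly the sets $A$ with $S(A)=S$ and $F(A)=b$. All these diagrams can be constructed in total time $2^{O(\beta+r^3\log^2r)}$.*

The disjunction of the $D_{S,1}$ computes $F$. It is deterministic because every input has exactly one set of incomplete colours. In effect the circuit guesses this set before reading the input, which a decision circuit cannot do.

To obtain a compressed SDD, we adapt a device of Bova (2016) and distinguish the cases by fresh variables $z$ and $y_c$. Define
$$H=(z\wedge F)\ \vee\ \bigvee_c\Big(y_c\wedge\bigwedge_{u_a\in U_c}(x_{a,0}\vee x_{a,1})\Big).$$
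This function is again monotone, and the new disjuncts contribute only $r^32^r$ prime implicants.

**Theorem 9.** *From a linked instance of dimension $M$ and block size $\beta$, one can compute in time $2^{O(\beta+M^{3/4}\log^2M)}$ a compressed SDD and an unambiguous OBDD for the monotone function $H$, together with a list $\mathcal L$ of prime implicants of $H$. The list contains all prime implicants of $H$ if and only if the instance has no solution.*

## 4. Lower Bounds for Prime Implicant Generation

An output-sensitive algorithm can be used to test whether $\mathcal L$ is complete: we run it for as long as it would need if $\mathcal L$ were the whole output. Since the $k$-clique problem can be expressed by linked instances with $M=O(k^2\log\nu)$ and $\beta=O(\log\nu)$, we obtain our main result.

**Theorem 10.** *Unless FPT = W[1], the prime implicants of a d-DNNF circuit cannot be generated in output-polynomial time. This holds even for monotone functions given by compressed SDDs, and for monotone functions given by unambiguous OBDDs.*

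A 3-CNF formula gives a linked instance of linear dimension and constant block size, which leads to a quantitative bound.

**Theorem 11.** *Assume ETH and let $0\le\gamma<1/3$. For neither of the two restricted classes of Theorem 10 can the prime implicants be generated in time $N^{O((\log N)^\gamma)}$.*

Both bounds extend to two related tasks. By *completeness testing* we mean deciding whether a given list of prime implicants of a circuit contains all of them. For this task, $N$ denotes the size of the circuit plus the number of terms in the list.

**Corollary 12.** *The bounds of Theorems 10 and 11 also hold for completeness testing and for the generation of prime implicates.*

In particular, unless FPT = W[1], one cannot decide in polynomial time whether a compressed SDD is equivalent to a monotone DNF formula. Completeness testing is polynomial for decision-DNNF (de Colnet & Marquis, 2022), so the corollary gives a query on which the two languages differ.

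## 5. Prime Implicant Generation for Structured Circuits

The bound of Theorem 11 is far from exponential. We now show that for structured circuits this is unavoidable. Let $C$ be a structured d-DNNF computing $f$, and define two functions on terms:

- $f^*(t)$ is $1$ if $t$ is an implicant of $f$, and $0$ otherwise;
- $\varphi(t)$ is the number of extensions of $t$ that falsify $f$.

Thus $f^*(t)=1$ exactly when $\varphi(t)=0$. We first compute a compact representation of $f^*$, and then use it to search for prime implicants.

### 5.1 Representing the Implicants

Example 1 warns us against computing prime implicants gate by gate. We work instead with linear representations, which can be minimized after each operation. They are multiplicity tree automata on a fixed tree, and the operations we need are standard (cf. Kiefer, Marušić, & Worrell, 2017).

**Definition 13.** Fix a vtree, a field $\mathbb F$, and alphabets $\Sigma_1,\dots,\Sigma_n$ of at most three letters. A *representation* of $h:\prod_i\Sigma_i\to\mathbb F$ consists of:

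1. a vector space $E_v$ over $\mathbb F$ for each node $v$;
2. a map $h_v:\Sigma_i\to E_v$ for the leaf $v$ of each variable $i$;
3. a bilinear map $B_v:E_{v'}\times E_{v''}\to E_v$ for each internal node $v$;
4. a linear form $\lambda$ on $E_{\rm root}$.

Setting $h_v(a,b)=B_v(h_{v'}(a),h_{v''}(b))$ at internal nodes, we require that $h=\lambda\circ h_{\rm root}$. The *width* of the representation is $\max_v\dim E_v$.

Let $rk_v(h)$ be the rank of the matrix of values of $h$ whose rows are the words on $X_v$ and whose columns are the words on the remaining variables. Each column is a linear function of $h_v$, so every representation satisfies $\dim E_v\geq rk_v(h)$.

**Lemma 14.** *The following constructions are possible over every field. Over $\mathbb F_p$ they take time polynomial in $n$, $\log p$, and the size of the given circuit or representations.*

1. *From $C$, representations of $f$ and $1-f$ of width at most $|C|+1$.*
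2. *From representations of widths $d$ and $d'$, one of width at most $dd'$ for the pointwise product.*
3. *From a representation of $h$, one of the same width for $t\mapsto\sum_{b\in\Sigma_i}\theta(t_i,b)\,h(t[i\leftarrow b])$, where $t_i$ ranges over a new alphabet and the $\theta(a,b)$ are given scalars.*
4. *From a representation of $h$, one of width $\max_v rk_v(h)$.*

Statement 3 lets us rename, fix, or sum over the letters in a position. In particular, reading $*$ as the sum of the letters $0$ and $1$ turns a representation of $1-f$ into one of $\varphi$. Hence $\varphi$ has width at most $|C|+1$.

Low rank of a matrix does not in general imply low rank of its zero pattern. Here, however, the zeros of $\varphi$ are covered by $m$ rectangles, one for each prime implicant. This allows us to apply the rank-halving argument of Lovász and Saks (1993), which is also presented by Buhrman and de Wolf (2001).

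**Theorem 15.** *Over every field and at every node $v$, we have $rk_v(f^*)\le(m+1)^{1+\log(|C|+1)}$.*

The function **Close** in Figure 1 computes $f^*$ by admitting stars in one position at a time. Each intermediate function is a restriction of $f^*$, so minimization keeps every representation within the bound of Theorem 15. The algorithm does not need to know $m$.

> **Function Close**$(C,p)$
> *Input:* a structured d-DNNF $C$ and a prime $p$
> *Output:* a representation of $f^*$ over $\mathbb F_p$
>
> (1) Construct and minimize a representation of $g_0=f$.
>
> (2) For $i=1,\dots,n$, construct and minimize a representation of $g_i(t)=g_{i-1}(t^0)\,g_{i-1}(t^1)$ on $\{0,1,*\}^i\times\{0,1\}^{n-i}$. Here $t^a=t[i\leftarrow a]$ if $t_i=*$, and $t^a=t$ otherwise.
>
> (3) Return the representation of $g_n$.

Figure 1: Computing a representation of the implicants.

**Lemma 16.** ***Close** returns a representation of $f^*$ in time $|C|^{O(\log(m+2))}(\log p)^{O(1)}$.*

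### 5.2 Extracting the Prime Implicants

A *pattern* is a partial map from positions to $\{0,1,*\}$, and its size is the size of its domain. To find a prime implicant that agrees with a pattern, it suffices to find an agreeing implicant from which none of the prescribed literals can be removed. Each of these conditions is tested by one copy of $\varphi$.

**Lemma 17.** *There is a procedure **Extend** that, given $C$ and a pattern of size $k$, returns a prime implicant agreeing with the pattern or reports that none exists. It runs in time $|C|^{O(k+\log(m+2))}$.*

Patterns of logarithmic size are enough, by a halving argument of the kind used in query learning (Angluin, 1988; Hegedüs, 1995). The *plurality word* of a non-empty set of terms has in each position a most frequent letter, with ties broken in a fixed way. A prime implicant that we have not yet found either equals the plurality word of the known ones, or has a letter shared by at most half of them. Repeating this observation leads to the algorithm in Figure 2.

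> **Function GenIP**$(C)$
> *Input:* a structured d-DNNF $C$
> *Output:* the prime implicants of $C$, one by one
>
> (1) Set $\mathcal P=\emptyset$.
>
> (2) For each pattern $\pi$ of size at most $1+\log(|\mathcal P|+1)$:
>
> - Let $\mathcal P_\pi$ be the set of members of $\mathcal P$ that agree with $\pi$.
> - If $\mathcal P_\pi=\emptyset$, let $t$ be the term returned by **Extend** on $\pi$, if any. Otherwise let $t$ be the plurality word of $\mathcal P_\pi$.
> - If $t$ is a prime implicant outside $\mathcal P$, output it, add it to $\mathcal P$, and restart Step 2.
>
> (3) Stop.

Figure 2: Generating the prime implicants of a structured circuit.

**Example 18.** Let $f$ be true when at least two of four variables are true, and suppose that $\mathcal P=\{11{*}{*},\ 1{*}1{*},\ {*}11{*}\}$. The plurality word $111{*}$ differs from the missing prime implicant $1{*}{*}1$ in position 2. Prescribing a star there leaves only $1{*}1{*}$, which differs from the missing term in position 3. No member of $\mathcal P$ has stars in both positions, so **Extend** returns a new prime implicant on this pattern.

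**Theorem 19.** ***GenIP** outputs each of the $m$ prime implicants of a structured d-DNNF $C$ exactly once, in total time $|C|^{O(\log(m+2))}$. Prime implicates can be generated within the same bound, with $m$ denoting their number.*

Combining this algorithm with the results of Section 4 gives the following classification.

**Corollary 20.** *For structured d-DNNF circuits, SDDs, compressed SDDs and unambiguous OBDDs, prime implicant generation and completeness testing are possible in time $N^{O(\log N)}$. Under ETH, neither is possible in time $N^{O((\log N)^\gamma)}$ for any $\gamma<1/3$.*

## 6. Conclusion and Future Work

We have shown that output-polynomial generation of prime implicants does not extend from decision-DNNF to d-DNNF, unless FPT = W[1]. It fails already for monotone functions in compressed SDD form. For structured circuits, we have also shown that quasi-polynomial time suffices. Consequently, completeness testing for these circuits is not coNP-hard unless all of NP can be decided in quasi-polynomial time.

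Two questions remain open. The first concerns the exact exponent for structured circuits, which our results place between $(\log N)^{1/3-o(1)}$ and $O(\log N)$ under ETH. The second concerns unstructured d-DNNF. Our lower bounds apply to this language, but our algorithm needs a vtree both for the rank bound and for multiplying representations. We do not know whether a quasi-polynomial algorithm exists there, or whether completeness testing becomes coNP-hard.

## Appendix A. Proofs

**Lemma 3** *In time $2^{O(r\log^2r)}$ one can compute sets $G_1,\dots,G_{r^2}$ of $r^2$ colours each, such that every set of at least $w$ colours is disjoint from fewer than $w$ of the $G_e$.*

*Proof.* Arrange the colours in $r^2$ rows of length $r$. Let each $G_e$ contain one uniformly random colour from each row, with all choices independent. If $S$ has $w$ colours, of which $s_j$ lie in row $j$, then
$$\Pr[G_e\cap S=\emptyset]=\prod_j(1-s_j/r)\le\exp(-w/r).$$

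Consider the pairs $(S,J)$ consisting of $w$ colours and $w$ bundles. Call such a pair *bad* if $G_e\cap S=\emptyset$ for all $e\in J$. It suffices to find guards with no bad pair. There are at most $r^{5w}$ pairs, so the expected number of bad ones is at most
$$\exp(5w\ln r-w^2/r)\le\exp(-w\ln r)<1.$$

Now fix the $r^4$ random choices one at a time, always taking a value that does not increase the conditional expectation. The conditional probability that a given pair is bad is a product of $r^2w$ factors, each equal to $0$, $1$ or some $1-s_j/r$. All the expectations can therefore be computed exactly in time $r^{O(w)}=2^{O(r\log^2r)}$. At the end, the number of bad pairs is an integer smaller than $1$. ∎

**Theorem 5** *The witnesses can be listed in time $2^{O(\beta+r^3)}$. The prime implicants of $F$ are the inclusion-minimal witnesses and the sets $[\alpha]$ for which $\alpha$ is a solution. No set is of both kinds.*

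*Proof.* There are $r^4$ witnesses of type **W1** and at most $r^42^\beta$ of type **W2**. To list those of type **W3**, choose a bundle $e$ and an assignment to $V_e$ that violates it. This determines $K(e,\alpha)$, which has fewer than $2r^2$ colours. It remains to assign at most $2r^3$ further unknowns. This gives at most $r^22^{2r^2+2r^3}$ witnesses, and the time bound follows.

We next observe that a total assignment $\alpha$ is a solution exactly when $[\alpha]$ contains no witness. Indeed, $[\alpha]$ contains no witness of type **W1**, and it contains one of type **W2** exactly when $\alpha$ is forbidden on some block. If it contains a witness of type **W3**, then $\alpha$ violates a bundle. Conversely, if $\alpha$ violates bundle $e$, then its restriction to $V_e\cup\bigcup_{c\in K(e,\alpha)}U_c$ gives such a witness. In particular, no set is of both kinds.

Let $A$ be a minimal set satisfying $F$. If $A$ contains a witness, then by minimality $A$ is itself a minimal witness. Otherwise $A$ does not clash and $S(A)=\emptyset$. Then $A=[\alpha]$ for a total $\alpha$, which is a solution by the observation.

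Conversely, let $A$ be a minimal witness or the set $[\alpha]$ of a solution. Then $F(A)=1$ and $|A|\le r^4$. A proper subset of $A$ contains no witness. It also has fewer than $r^4$ elements, so some unknown is missing from it. Hence it falsifies $F$. ∎

**Lemma 6** *Let $A=[\alpha]$, and suppose that $S=S(A)$ is non-empty. Then $A$ contains a witness of type **W3** for bundle $e$ if and only if (a) $G_e\cap S=\emptyset$, (b) no unknown of $V_e$ is missing, and (c) $P_{e,\alpha}(c)\neq0$ for every $c\in S$.*

*Proof.* Such a witness must come from a restriction of $\alpha$. It exists exactly when (b) holds, $P_{e,\alpha}\neq0$, and $\alpha$ is defined on $U_c$ for every $c\in K(e,\alpha)$. The last condition says that $K(e,\alpha)\cap S=\emptyset$, which is the conjunction of (a) and (c). Since $S$ is non-empty, (c) already implies $P_{e,\alpha}\neq0$. ∎

**Theorem 8** *For every set $S$ of colours and every $b\in\{0,1\}$, there is an OBDD $D_{S,b}$ with variable order $x_{1,0},x_{1,1},x_{2,0},x_{2,1},\dots$ that accepts exactly the sets $A$ with $S(A)=S$ and $F(A)=b$. All these diagrams can be constructed in total time $2^{O(\beta+r^3\log^2r)}$.*

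*Proof.* Fix $S$ and $b$, and call a bundle $e$ *live* if $G_e\cap S=\emptyset$. We describe a program that reads the variables once, in the stated order. It maintains the following information.

1. The last $2\beta$ bits read, and a flag recording whether a witness of type **W1** or **W2** has occurred. The stored bits suffice to update the flag, because blocks are consecutive.
2. For each colour $c$, a flag recording whether a missing unknown of $U_c$ has occurred, and for each bundle $e$, the corresponding flag for $V_e$.
3. If $|S|<w$, one element of $\mathbb F_q$ for each live $e$ and each $c\in S$. The value $P_{e,\alpha}(c)$ is a fixed linear form in the values $\alpha(u_a)$. The program accumulates this form, using the bit $x_{a,1}$ as the value of $u_a$.
4. If $|S|\ge w$, the bits $x_{a,1}$ of all unknowns of live bundles.

After reading $A$, the program knows $S(A)$ from item 2, and rejects if $S(A)\neq S$. Otherwise it determines $F(A)$ as follows.

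If $S=\emptyset$, or if the flag of item 1 is set, then $F(A)=1$. In the remaining case $A$ does not clash, so $A=[\alpha]$, and $F(A)=1$ exactly when $A$ contains a witness of type **W3**. By Lemma 6, only live bundles without missing unknowns need to be considered. These are identified by item 2. For each of them, $x_{a,1}=\alpha(u_a)$ on $V_e$, so item 3 or item 4 supplies the values $P_{e,\alpha}(c)$ for all $c\in S$. This determines $F(A)$, and the program accepts if $F(A)=b$.

Items 1 and 2 use $2\beta+1+r^3+r^2$ bits. Item 3 uses at most $r^2w\lceil\log q\rceil$ bits. In item 4 there are fewer than $w$ live bundles by Lemma 3, so at most $2r^2w$ bits are used. The total is $2\beta+O(r^3\log^2r)$.

We obtain $D_{S,b}$ by creating a node for each position in the input and each memory content. The transitions and the final decision are computable in time polynomial in $r$ and $2^\beta$. There are $2^{r^3+1}$ pairs $(S,b)$, which gives the claimed total. ∎

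**Theorem 9** *From a linked instance of dimension $M$ and block size $\beta$, one can compute in time $2^{O(\beta+M^{3/4}\log^2M)}$ a compressed SDD and an unambiguous OBDD for the monotone function $H$, together with a list $\mathcal L$ of prime implicants of $H$. The list contains all prime implicants of $H$ if and only if the instance has no solution.*

*Proof.* Let $\sigma_{S,b}$ be the disjunction of the variables $y_c$ with $c\notin S$, together with $z$ if $b=1$. The empty disjunction is false. By the definition of $H$,
$$H\equiv\bigvee_{S,b}\big(D_{S,b}\wedge\sigma_{S,b}\big).\tag{1}$$
The $D_{S,b}$ are mutually exclusive and exhaustive. The $\sigma_{S,b}$ are pairwise inequivalent, since they are positive clauses on different sets of variables.

Delete the unsatisfiable $D_{S,b}$, reduce the others, and write each $\sigma_{S,b}$ as a reduced OBDD in a common order. Take the vtree whose left subtree is right-linear on the variables $x_{a,i}$, and whose right subtree is right-linear on $z$ and the $y_c$. For this vtree, (1) is a compressed SDD.

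For the unambiguous OBDD, branch nondeterministically on $(S,b)$, follow $D_{S,b}$, and continue from its accepting sink into $\sigma_{S,b}$. At most one branch accepts any given input.

Each disjunct in the definition of $H$ requires its own fresh variable. Hence the minimal sets satisfying $H$ are:

- the sets $\{z\}\cup A$, where $A$ is a prime implicant of $F$;
- the sets $\{y_c\}\cup[\alpha]$, where $\alpha$ has domain $U_c$.

Let $\mathcal L$ contain all sets of the second kind, and those of the first kind for which $A$ is a minimal witness. By Theorem 5, these are prime implicants, and the remaining prime implicants correspond to the solutions. The time bound follows from Lemma 3, Theorems 5 and 8, and $r=O(M^{1/4})$. ∎

The proofs of Theorems 10 and 11 share the following lemma.

**Lemma 10.1** *Let $\tau(N)=2^{d(\log N)^{1+\gamma}}$, where $d\geq1$ and $\gamma\geq0$ are constants. Suppose that prime implicants can be generated in time $\tau(N)$ for monotone functions given by compressed SDDs, or for those given by unambiguous OBDDs. Then the solvability of linked instances can be decided in time*
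$$2^{O\left((\beta+M^{3/4}\log^2M)^{1+\gamma}\right)}.$$

*Proof.* Use Theorem 9 to construct $\mathcal L$ and a circuit $C$ of the appropriate kind. Run the generation algorithm on $C$ for $\tau(|C|+|\mathcal L|)$ steps. If $\mathcal L$ is complete, the algorithm halts within this time and its output is $\mathcal L$. If $\mathcal L$ is incomplete, the algorithm either fails to halt in time or outputs a different set. We can thus decide whether $\mathcal L$ is complete, and hence whether the instance has a solution. The bound follows from $\log(|C|+|\mathcal L|)=O(\beta+M^{3/4}\log^2M)$. ∎

**Theorem 10** *Unless FPT = W[1], the prime implicants of a d-DNNF circuit cannot be generated in output-polynomial time. This holds even for monotone functions given by compressed SDDs, and for monotone functions given by unambiguous OBDDs.*

*Proof.* Consider a simple graph on $\nu\ge2$ vertices and an integer $k\geq2$. Encode the vertices by words of $\ell=\lceil\log\nu\rceil$ bits.

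For each pair $1\le i<j\le k$, create a block consisting of two words, one labelled $i$ and one labelled $j$. Forbid every assignment in which these words do not encode adjacent vertices. For each $i$, link the $k-1$ words labelled $i$ in a chain of bitwise equations. This gives a linked instance with $M=k(k-1)\ell$ and $\beta=2\ell$, and with fewer than $M$ equations. It has a solution exactly when the graph has a $k$-clique.

We have $M^{3/4}\log^2M=O(M^{4/5})$ and
$$M^{4/5}\le(k^8)^{1/5}\,\ell^{4/5}\le k^8+\ell.$$
By Lemma 10.1 with $\gamma=0$, an output-polynomial algorithm would decide the clique problem in time $2^{O(k^8+\ell)}=2^{O(k^8)}\nu^{O(1)}$. ∎

**Theorem 11** *Assume ETH and let $0\le\gamma<1/3$. For neither of the two restricted classes of Theorem 10 can the prime implicants be generated in time $N^{O((\log N)^\gamma)}$.*

*Proof.* Given a 3-CNF formula with $k$ clauses, create one unknown for each occurrence of a variable. The occurrences in a clause form a block, on which we forbid the assignment that falsifies the clause. Link consecutive occurrences of each variable by an equation. The resulting instance has $M\le3k$ and $\beta\le3$, and it has a solution exactly when the formula is satisfiable.

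By Lemma 10.1, an algorithm as in the statement would decide satisfiability in time
$$2^{O\left(k^{3(1+\gamma)/4}(\log k)^{2+2\gamma}\right)}.$$
This is $2^{o(k)}$, because $3(1+\gamma)/4<1$. ∎

**Corollary 12** *The bounds of Theorems 10 and 11 also hold for completeness testing and for the generation of prime implicates.*

*Proof.* In Lemma 10.1, the generation algorithm is used only to test whether $\mathcal L$ is complete. A completeness test can therefore replace it.

For prime implicates, consider the dual function, obtained by negating all the inputs and the output of $H$. It is monotone, and its prime implicates are the positive clauses whose sets of variables are the prime implicants of $H$. To represent it, exchange the $0$- and $1$-edges in all the OBDDs in (1), and exchange the two sinks of each $\sigma_{S,b}$. The left-hand diagrams remain mutually exclusive and exhaustive, and the right-hand ones remain pairwise inequivalent. We again obtain a compressed SDD and an unambiguous OBDD, and the same argument applies. ∎

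**Lemma 14** *The four constructions listed in Section 5.1 are possible over every field, and take polynomial time over $\mathbb F_p$.*

*Proof.* For (1), let the coordinates of $h_v$ be the constant $1$ and the values of all gates $g$ with $var(g)\subseteq X_v$. At a leaf these values can be tabulated. At an internal node $v$, we must express each coordinate as a linear combination of products of a coordinate of $h_{v'}$ and a coordinate of $h_{v''}$. The constant is $1\cdot1$, and we treat the gates in topological order.

If $var(g)$ lies within $X_{v'}$ or within $X_{v''}$, then $g$ is a coordinate at that child, multiplied by the constant at the other. Otherwise $var(g)$ meets both sets, and there are three cases.

- If $g$ is an $\vee$-gate, then by determinism it is the sum of its inputs, which have already been expressed.
- If $g$ is an $\wedge$-gate and one input has no variables, then $g$ is a constant multiple of its other input.
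- If $g$ is an $\wedge$-gate and both inputs have variables, then the vtree node that structures $g$ is the lowest common ancestor of $var(g)$. This node is $v$, so $g$ is itself a product of the required form.

At the root, both $f$ and $1-f$ are linear forms in the coordinates.

For (2), take tensor products of the spaces, leaf maps, bilinear maps and root forms.

For (3), replace the map at leaf $i$ by $a\mapsto\sum_b\theta(a,b)h_v(b)$. This is correct because $h$ depends linearly on the vector at that leaf.

For (4), we make two passes. The first goes upwards. At a leaf, replace $E_v$ by the span of the values of $h_v$. At an internal node, replace it by the span of the vectors $B_v(a,b)$, where $a$ and $b$ range over bases of the new spaces at the children. Afterwards, every $E_v$ is spanned by the values of $h_v$.

The second pass goes downwards and computes spaces $L_v$ of linear forms on $E_v$. At the root, take the span of $\lambda$. Let $L_{v'}$ be spanned by the forms $a\mapsto\mu(B_v(a,b))$, where $\mu$ ranges over a basis of $L_v$ and $b$ over a basis of $E_{v''}$. Define $L_{v''}$ symmetrically.

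Every word $y$ on the variables outside $X_v$ induces a linear form $\lambda_y$ with $h(x,y)=\lambda_y(h_v(x))$. Since the values at each sibling span its space, induction from the root shows that $L_v$ is the span of the forms $\lambda_y$. Since the values of $h_v$ span $E_v$, it follows that $\dim L_v=rk_v(h)$.

Let $K_v$ be the common kernel of $L_v$. By construction, $B_v$ maps both $K_{v'}\times E_{v''}$ and $E_{v'}\times K_{v''}$ into $K_v$, and $\lambda$ vanishes on $K_{\rm root}$. All the maps therefore pass to the quotients $E_v/K_v$, whose dimensions are $rk_v(h)$. Both passes require only Gaussian elimination on matrices of polynomial size. ∎

**Theorem 15** *Over every field and at every node $v$, we have $rk_v(f^*)\le(m+1)^{1+\log(|C|+1)}$.*

*Proof.* Let $\Gamma$ and $\Phi$ be the matrices of $f^*$ and $\varphi$ at $v$. The ones of $\Gamma$ are the zeros of $\Phi$. By Lemma 14, the rank of $\Phi$ over $\mathbb Q$ is at most $|C|+1$.

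For each prime implicant $t$, the terms containing all the literals of $t$ form a rectangle $I_t\times J_t$ of ones in $\Gamma$. These $m$ rectangles cover all the ones. We prove the following claim by induction on $j$.

*If a submatrix $\Phi[Y,Z]$ has rational rank less than $2^j$, then the ones of $\Gamma[Y,Z]$ can be partitioned into at most $(m+1)^j$ rectangles.*

For $j=0$, the submatrix $\Phi[Y,Z]$ is zero and one rectangle suffices. Now let $j\ge1$, and replace each $I_t$ and $J_t$ by its intersection with $Y$ and $Z$ respectively. Since $\Phi[I_t,J_t]=0$, block triangularity gives
$$\operatorname{rank}\Phi[I_t,Z]+\operatorname{rank}\Phi[Y,J_t]\le\operatorname{rank}\Phi[Y,Z]<2^j.$$
Say that $t$ is of *row type* if the first summand is less than $2^{j-1}$, and of *column type* otherwise. In the latter case the second summand is less than $2^{j-1}$.

Assign each row lying in some $I_t$ of row type to one such $t$. This produces disjoint pieces $Y_t\times Z$ with $Y_t\subseteq I_t$. Let $Y'$ be the set of unassigned rows. Every one in $Y'\times Z$ lies in a rectangle of column type. Assign each column lying in some $J_t$ of column type to one such $t$. This produces disjoint pieces $Y'\times Z_t$ with $Z_t\subseteq J_t$.

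We now have at most $m$ disjoint pieces that contain all the ones, and $\Phi$ has rank less than $2^{j-1}$ on each. Applying the induction hypothesis to the pieces proves the claim.

Take $j=1+\lfloor\log(|C|+1)\rfloor$. The claim expresses $\Gamma$ as a sum of at most $(m+1)^j$ indicator matrices of disjoint rectangles. Each has rank at most one over every field. ∎

**Lemma 16** ***Close** returns a representation of $f^*$ in time $|C|^{O(\log(m+2))}(\log p)^{O(1)}$.*

*Proof.* We show by induction that $g_i$ is the restriction of $f^*$ to its domain. This is clear for $g_0=f$. If $t_i=*$, then $t$ is an implicant exactly when both $t^0$ and $t^1$ are. If $t_i\neq*$, then $g_i(t)=g_{i-1}(t)^2=g_{i-1}(t)$. This completes the induction.

Each matrix of $g_i$ is consequently a submatrix of the corresponding matrix of $f^*$. By Theorem 15 and Lemma 14(4), the minimized representation has width at most
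$$\rho=(m+1)^{1+\log(|C|+1)}=|C|^{O(\log(m+2))}.$$
By Lemma 14(2) and (3), the next product has width at most $\rho^2$. Each of the $n$ rounds thus takes time polynomial in $\rho$, $|C|$ and $\log p$. ∎

**Lemma 17** *There is a procedure **Extend** that, given $C$ and a pattern of size $k$, returns a prime implicant agreeing with the pattern or reports that none exists. It runs in time $|C|^{O(k+\log(m+2))}$.*

*Proof.* Let $\pi$ be the pattern, and let $R$ be the set of positions to which it assigns $0$ or $1$. Consider the non-negative integer
$$\Psi(t)=f^*(t)\prod_{i\in R}\varphi(t[i\leftarrow*]).$$
It is positive exactly when $t$ is an implicant and none of the terms $t[i\leftarrow*]$ with $i\in R$ is an implicant. In particular, it is positive on every prime implicant that agrees with $\pi$.

Conversely, suppose that $t$ agrees with $\pi$ and $\Psi(t)>0$. Remove literals from $t$ greedily until a prime implicant remains. Stars are preserved. No literal in a position $i\in R$ can be removed, since otherwise $t[i\leftarrow*]$ would be an implicant. The resulting prime implicant therefore agrees with $\pi$.

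It remains to find such a $t$. For any pattern $\pi'$ extending $\pi$, let $s(\pi')$ be the sum of $\Psi(t)$ over the terms agreeing with $\pi'$. Then
$$0\le s(\pi')\le3^n2^{n^2}<2^{n^2+2n}.$$
Hence $s(\pi')=0$ exactly when it is divisible by each of the first $n^2+2n$ primes. These primes have size polynomial in $n$ and can be found by a sieve.

For each such prime $p$, Lemmas 14 and 16 give a representation of $\Psi$ over $\mathbb F_p$ of width at most $\rho(|C|+1)^k$, with $\rho$ as in the preceding proof. Using Lemma 14(3), fix the letters prescribed by $\pi'$ and sum over all letters in the other positions. Evaluating the result gives $s(\pi')$ modulo $p$.

We can thus decide whether $s(\pi')>0$. If $s(\pi)=0$, we report that there is no agreeing prime implicant. Otherwise we fix the free positions one at a time while keeping the sum positive, and then remove literals as above. The implicant tests are evaluations of $f^*$ over $\mathbb F_2$. The total time is polynomial in $|C|$ and $\rho(|C|+1)^k$. ∎

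**Theorem 19** ***GenIP** outputs each of the $m$ prime implicants of a structured d-DNNF $C$ exactly once, in total time $|C|^{O(\log(m+2))}$. Prime implicates can be generated within the same bound, with $m$ denoting their number.*

*Proof.* Every output is checked to be a new prime implicant. We must show that Step 2 produces an output whenever some prime implicant $u$ lies outside $\mathcal P$.

Start with the empty pattern $\pi$. As long as $\mathcal P_\pi$ is non-empty and its plurality word differs from $u$, choose a position $i$ where they differ and add $i\mapsto u_i$ to $\pi$. The plurality letter in position $i$ occurs at least as often as $u_i$, so this step removes at least half of $\mathcal P_\pi$. The process therefore stops with a pattern of size at most $1+\log(|\mathcal P|+1)$, and $u$ agrees with this pattern.

If $\mathcal P_\pi$ is then non-empty, its plurality word is $u$. If it is empty, **Extend** returns a prime implicant agreeing with $\pi$, which cannot belong to $\mathcal P$. In both cases Step 2 produces an output on reaching $\pi$, unless it has already produced one.

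Step 2 is executed $m+1$ times. Each execution considers at most $(3n+1)^{1+\log(m+1)}$ patterns. By Lemmas 16 and 17, each pattern is handled in time $|C|^{O(\log(m+2))}$, including the $n+1$ evaluations of $f^*$ needed to test primality. This proves the time bound.

The algorithm and its analysis use $C$ only through the representations of $f$ and $1-f$ in Lemma 14(1). Exchanging these two representations generates the prime implicants of $\neg f$, whose negations are the prime implicates of $f$. ∎

**Corollary 20** *For structured d-DNNF circuits, SDDs, compressed SDDs and unambiguous OBDDs, prime implicant generation and completeness testing are possible in time $N^{O(\log N)}$. Under ETH, neither is possible in time $N^{O((\log N)^\gamma)}$ for any $\gamma<1/3$.*

*Proof.* Each of these languages translates into structured d-DNNF in polynomial time, so Theorem 19 gives the upper bound for generation. To test a list for completeness, run **GenIP** for the time it would need if the list were complete, as in Lemma 10.1. Each language contains the compressed SDDs or the unambiguous OBDDs, so the lower bounds follow from Theorem 11 and Corollary 12. ∎
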